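# A short proof of the enumeration theorem for minimal Roman dominating functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abu-Khzam, Fernau and Mann proved that the minimal Roman dominating functions of an $n$-vertex graph can be listed with polynomial delay and polynomial space in time $O^*(1.9332^n)$. We give a short, self-contained proof with a slightly better constant. One weighted double count shows that there are at most $(833/432)^n<1.9283^n$ such functions, and plain backtracking lists them. No reduction rules or branching analysis are needed.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n\ge1$ vertices and $m$ edges. A *Roman dominating function* (rdf) is a map $f:V\to\{0,1,2\}$ such that every vertex of value $0$ has a neighbor of value $2$. It is *minimal* if no other rdf $g$ satisfies $g\le f$ pointwise.

### Previous results

Abu-Khzam, Fernau and Mann [1] proved that all minimal rdfs can be listed with polynomial delay and polynomial space in time $O^*(1.9332^n)$, where $O^*$ hides polynomial factors. Their algorithm uses five vertex labels, eight reduction rules and three branching phases. Its running time comes from a measure-and-conquer analysis with ten branching vectors. It also relies on their other main result, an $O(n^3)$ algorithm for the *extension problem*: given $f:V\to\{0,1,2\}$, is there a minimal rdf $g\ge f$? As a lower bound, they showed that disjoint $5$-cycles have $16^{n/5}>1.7441^n$ minimal rdfs.

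Mann [3] later showed, in a more general setting, that the sets $f^{-1}(2)$ of minimal rdfs $f$ form a family closed under taking subsets, so that backtracking gives polynomial delay. For the exponential bound he invokes [1]. Better bounds are known for special graph classes, such as chordal graphs, interval graphs and forests [2]. For general graphs, I know of no better bound than that of [1], and no other proof of it.

### What is new

**Theorem 1.** *Every $n$-vertex graph has at most $(833/432)^n$ minimal rdfs. They can be listed without repetition with delay $O(n^2(n+m))$, using $O(n+m)$ words of space, in total time $O(1.9283^n)$.*

This contains the enumeration theorem of [1] at full strength. The new part is the counting argument in Section 3. It replaces the entire branching analysis, and it shows that the simplest listing algorithm is already fast enough.

The other two ingredients are known: the bijection in Section 2 is from [1], and the backtracking in Section 4 is as in [3]. Both are proved here in full, and no outside result is used. Bounding the logarithmic derivative of a weighted count and then integrating is an idea borrowed from the occupancy method of Davies, Jenssen, Perkins and Roberts [4].

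Theorem 1 does not need an extension algorithm. For completeness, Section 5 gives one that runs in linear time.

## 2. From functions to sets

Write $N(v)$ for the set of neighbors of $v$, and $N[S]$ for the set $S$ together with all its neighbors. For $v\notin S$, write $S+v$ for $S\cup\{v\}$.

An *$S$-private neighbor* of $v\in S$ is a vertex $x\notin S$ with $N(x)\cap S=\{v\}$. Let

$$\mathcal F=\{S\subseteq V:\ \text{every } v\in S \text{ has an } S\text{-private neighbor}\}.$$

These are the *open irredundant* sets of Farley and Shacham [5]. If $v\in S\subseteq T$, then every $T$-private neighbor of $v$ is also $S$-private. Hence **$\mathcal F$ is closed under taking subsets**.

For $S\subseteq V$, let $f_S$ be the function equal to $2$ on $S$, to $0$ on $N[S]\setminus S$, and to $1$ elsewhere.

**Lemma 2.** *The map $S\mapsto f_S$ is a bijection from $\mathcal F$ to the set of minimal rdfs.*

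*Proof.* Each $f_S$ is an rdf with $f_S^{-1}(2)=S$. Every rdf $g$ with $g^{-1}(2)=S$ satisfies $g\ge f_S$, since $g$ cannot vanish outside $N[S]$. So every minimal rdf equals $f_S$ for a unique $S$. It remains to show that $f_S$ is minimal exactly when $S\in\mathcal F$.

If some $v\in S$ has no $S$-private neighbor, then lowering $f_S(v)$ to $1$ leaves an rdf, so $f_S$ is not minimal.

Conversely, let $S\in\mathcal F$ and let $g\le f_S$ be an rdf, so that $g^{-1}(2)\subseteq S$. Each $v\in S$ has an $S$-private neighbor $x$. Then $g(x)=0$, which forces $g(v)=2$. Thus $g^{-1}(2)=S$, so $g\ge f_S$ and $g=f_S$. ∎

## 3. Counting

For $S\in\mathcal F$, count the *undominated* vertices and the *addable* vertices:

$$u(S)=|V\setminus N[S]|,\qquad a(S)=|\{v\notin S: S+v\in\mathcal F\}|.$$

The next lemma says that each addition uses up an undominated vertex, and that a large set cannot have both many undominated and many addable vertices.

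**Lemma 3.** *Let $S\in\mathcal F$. Then*

$$u(S+v)\le u(S)-1\quad\text{for every addable } v, \tag{1}$$

$$a(S)+4|S|+u(S)\le 2n. \tag{2}$$

*Proof.* An $(S+v)$-private neighbor of $v$ lies in $N[S+v]$ but not in $N[S]$. This proves (1).

Let $b$ be the number of vertices of $S$ that have exactly one $S$-private neighbor. These $b$ private neighbors are distinct and lie outside $S$. None is addable, since adding it would leave its neighbor in $S$ without a private neighbor. Hence

$$|S|+b+a(S)\le n.$$

Every other vertex of $S$ has at least two $S$-private neighbors, so there are at least $2|S|-b$ private neighbors in all. They lie in $N[S]\setminus S$. Hence

$$|S|+(2|S|-b)+u(S)\le n.$$

Adding the two inequalities gives (2). ∎

**Proposition 4.** $|\mathcal F|\le(833/432)^n$.

*Proof.* For real $t\ge1$, put

$$\lambda=\lambda(t)=\frac{3t^4}{4}-\frac t3>0,\qquad w(S)=\lambda^{|S|}\,t^{u(S)},\qquad Z(t)=\sum_{S\in\mathcal F}w(S).$$

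The polynomial $\lambda$ is chosen so that $t\lambda'=t+4\lambda$. Differentiating $Z$ therefore gives

$$tZ'(t)=\sum_{S\in\mathcal F}\Big(\frac t\lambda|S|+4|S|+u(S)\Big)\,w(S). \tag{3}$$

Since $\mathcal F$ is closed under taking subsets, each $T\in\mathcal F$ can be written as $S+v$ with $S\in\mathcal F$ in exactly $|T|$ ways. By (1) and $t\ge1$, we have $\frac t\lambda\, w(S+v)\le w(S)$ for every addable $v$. Thus

$$\sum_{T\in\mathcal F}\frac t\lambda|T|\,w(T)
=\sum_{S\in\mathcal F}\ \sum_{v\text{ addable to }S}\frac t\lambda\, w(S+v)
\le\sum_{S\in\mathcal F}a(S)\,w(S).$$

Substituting this into (3) and applying (2), we get

$$tZ'(t)\le\sum_{S\in\mathcal F}\big(a(S)+4|S|+u(S)\big)\,w(S)\le 2n\,Z(t).$$

So $Z(t)/t^{2n}$ is nonincreasing for $t\ge1$.

Now compare two values of $t$. At $t=1$ we have $\lambda=5/12$, so

$$Z(1)\le\sum_{S\subseteq V}(5/12)^{|S|}=(17/12)^n.$$

At $t=7/6$ we have $\lambda=\frac{2401}{1728}-\frac{672}{1728}=\frac{1729}{1728}>1$, so every weight $w(S)$ is at least $1$. Therefore

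$$|\mathcal F|\le Z(7/6)\le\Big(\frac76\Big)^{2n}Z(1)\le\Big(\frac{49}{36}\cdot\frac{17}{12}\Big)^n=\Big(\frac{833}{432}\Big)^n.\qquad ∎$$

## 4. Listing: proof of Theorem 1

The bound on the number of minimal rdfs follows from Lemma 2 and Proposition 4. To list them, let $V=\{1,\dots,n\}$, set $\max\emptyset=0$, and call List($\emptyset$).

> **List**($S$):
> 1. Output $f_S$.
> 2. For $v=\max S+1,\dots,n$: if $S+v\in\mathcal F$, call List($S+v$).

**Correctness.** List is called only on members of $\mathcal F$. A nonempty $T\in\mathcal F$ can be reached only from $T\setminus\{\max T\}$, and this set is also in $\mathcal F$. By induction on $|T|$, each $T\in\mathcal F$ is reached exactly once. By Lemma 2, the output consists of all minimal rdfs, each appearing once.

**Delay.** We can test whether $S\in\mathcal F$ in time $O(n+m)$: for each $x\notin S$ with exactly one neighbor in $S$, mark that neighbor, and then check that all of $S$ is marked. Computing $f_S$ also takes time $O(n+m)$.

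Every call begins with an output. At any moment there are at most $n+1$ calls on the stack, each with at most $n$ tests left. So the next output, or termination, comes within time $O(n^2(n+m))$.

**Space.** We store the graph, the current set, one loop counter per call on the stack, and $O(n)$ words of scratch space. This is $O(n+m)$ words in all.

**Total time.** There are $|\mathcal F|$ calls, each making at most $n$ tests. By Proposition 4, the total time is $O\big(n^3(833/432)^n\big)$. This is $O(1.9283^n)$, because $833/432=1.92824\ldots$ ∎

## 5. The extension problem

**Proposition 5.** *Given $f:V\to\{0,1,2\}$, let $H$ be the subgraph induced by the vertices with $f(v)\ge1$. Let $S_0$ be the set of vertices reachable in $H$ from $f^{-1}(2)$. Then a minimal rdf $g\ge f$ exists if and only if $S_0\in\mathcal F$. Hence the extension problem can be solved in time $O(n+m)$.*

*Proof.* By the definition of $f_S$, we have $f\le f_S$ if and only if both of the following hold:

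- $S$ contains $f^{-1}(2)$;
- $S$ contains every vertex of $H$ that has a neighbor in $S$.

The set $S_0$ has both properties, and every set with both properties contains $S_0$.

If $S_0\in\mathcal F$, then $f_{S_0}\ge f$ is a minimal rdf by Lemma 2. Conversely, a minimal rdf $g\ge f$ equals $f_S$ for some $S\in\mathcal F$. Then $S_0\subseteq S$, so $S_0\in\mathcal F$. One graph search finds $S_0$, and the test of Section 4 decides whether $S_0\in\mathcal F$. ∎
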